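\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}{Question}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\La{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\ISo{$\mathrm{IS}^0$}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Symmetry and duality of sum-integral interpolators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Pommersheim attach a sum-integral interpolator, and with it a local Euler--Maclaurin formula, to each rigid complement map on an $n$-dimensional rational vector space. We sharpen their theorem in two directions. First, we replace the complement map by a transversal field, a choice of lines subject to no compatibility condition. Conversely, every local lattice point formula for rational polytopes determines such a field. This identifies all subgroups of $\GL_n(\Z)$ that preserve a local formula. Second, we construct additive interpolators whose constant terms also compute the volumes of $d$-dimensional lattice polytopes in the dual space, for $d\le4$ and for $d=n$, and we prove that no other $d$ is possible. Hence a question of Morelli has a positive answer exactly when $n\le5$.
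\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{How much structure does a local formula need?}

Let $\La$ be a lattice of rank $n$ and $V=\La\otimes\Q$. By a \emph{local counting formula} we mean a $\Q$-valued function $\gamma$ on the affine cones of $V$, invariant under lattice translations, such that
\begin{equation}\label{count}
\#(P\cap\La)=\sum_F\gamma(\Supp(P,F))\vol(F)
\end{equation}
for every rational polytope $P$. Here $F$ runs over the faces of $P$, and $\Supp(P,F)$ is the supporting cone along $F$. Such formulas go back to McMullen \cite{McM}. They are refined by \emph{interpolators}: functions $\mu$, from cones to meromorphic functions on $V^*\otimes\mathbb C$, with
\begin{equation}\label{SI}
S(P)=\sum_F\mu(\Supp(P,F))\,I(F)
\end{equation}
for every rational polyhedron $P$, where $S$ and $I$ are the exponential sum and integral. An interpolator that is regular at the origin yields a local Euler--Maclaurin formula for polynomials \cite[\S4.2]{GP}.

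The known constructions start from an auxiliary choice. For lattice polytopes, Morelli's formula \cite{Mo} depends on a flag, and that of Pommersheim and Thomas \cite{PT} on a complement map. The interpolator of Berline and Vergne \cite{BV} depends on an inner product. The main theorem of Garoufalidis and Pommersheim \cite[Thm.~1]{GP} starts from a \emph{rigid complement map}, an inclusion-reversing choice of complements to subspaces. It gives an interpolator, on the cones generic for that choice, which is additive, lattice invariant, equivariant and regular. Fischer and Pommersheim \cite{FP1,FP2} proved the conjecture of \cite{GP} on its constant term and gave an algebraic construction. Their complements are attached to cones and must again be nested. Ring and Sch\"urmann \cite{RS} build counting formulas for lattice polytopes from fundamental domains, and adapt them to finite symmetry groups.

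It is natural to ask how much of this structure is needed. A precise form of the question is: which subgroups of $\GL(\La)$ preserve some local formula?

\subsection{Can one function serve in two dual formulas?}

Consider a function $\alpha$ on the cones of $V^*$ with apex $0$. One may ask that, for lattice polytopes $P\subset V$ and $R\subset V^*$,
\begin{align}
\#(P\cap\La)&=\sum_F\alpha(\Tan(P,F)^\vee)\vol(F),\label{M1}\\
\vol(R)&=\sum_{x\in R\cap\La^*}\alpha(\Tan(R,x)).\label{M2}
\end{align}
The first formula evaluates $\alpha$ on normal cones and the second on tangent cones. Morelli's question, in the form given to it in \cite[\S1.3, \S3.3]{GP}, is whether one function can be the constant term both of an interpolator on $V$ and of an \ISo-interpolator on $V^*$ (defined in Section~\ref{sub.int}). Such a function satisfies \eqref{M1} and \eqref{M2}. As reported there, Morelli found that his own functions do this for $n\le4$ and fail in higher dimensions. In \cite[\S6.2]{GP} the coincidence is proved for flags and for inner products when $n\le2$.

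\subsection{The results in outline}

We show that it is enough to choose, for every hyperplane $W$ of every subspace $W'$, a line in $W'$ transverse to $W$. The lines need not be related to each other. Each such choice gives a canonical regular interpolator on all cones. This hypothesis cannot be weakened, because every local counting formula canonically determines such lines (Theorem~\ref{main}). We obtain an exact description of the possible symmetry groups (Theorem~\ref{groups}). Additivity holds for any choice of complements to subspaces, nested or not.

We then add Morelli's duality to the properties listed in \cite[Thm.~1]{GP}, in the largest possible range. For every $n$ there is an additive regular interpolator whose constant term satisfies \eqref{M2} whenever $\dim R\le4$ or $\dim R=n$ (Theorem~\ref{dual}). For $5\le d<n$, no solution of \eqref{M1}, additive or not, satisfies \eqref{M2} in dimension $d$ (Theorem~\ref{obst}).

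The recursion and the residue argument of Section~\ref{sub.rec} are those of \cite{BV,GP}, run with more general projections. The inversion formula \eqref{inv} is from \cite[\S3.3]{GP}. The idea that a finite symmetry group forces some values of a local formula, used in Section~\ref{sec.morelli}, appears in work of Castillo and Liu \cite{CL}.

\section{Cones, interpolators and transversal fields}

\subsection{Cones and valuations}

Polyhedra and cones are rational and of any dimension, and faces are nonempty. Cones may be affine; a \emph{linear} cone has an apex at $0$. We write $\lin P$ for the subspace parallel to the affine span of $P$, and normalize volumes by $\La\cap\lin P$. The lineality space of a cone $K$ is $L(K)$, and the \emph{rank} of $K$ is $\dim K-\dim L(K)$. If $x$ lies in the relative interior $F^\circ$ of a face $F$ of $P$, then $\Tan(P,x)=\Tan(P,F)$ is the linear cone generated by $P-x$, and $\Supp(P,F)=x+\Tan(P,F)$. The dual of a linear cone is $K^\vee=\{\xi:\xi\ge0\text{ on }K\}$.

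A function on a family of polyhedra is a \emph{valuation} if it respects all linear relations among their indicator functions $[P]$. A valuation on the linear cones in a subspace $U$ is \emph{simple} if it vanishes on those that do not span $U$. It then respects every relation that holds off finitely many hyperplanes of $U$. The map $K\mapsto K^\vee$ preserves linear relations among indicator functions \cite[Ch.~IV, \S1]{Ba}.

\subsection{Exponential sums and integrals}

Let $S(P)$ and $I(P)$ be the meromorphic continuations of $\sum_{x\in P\cap\La}e^{\la\xi,x\ra}$ and $\int_Pe^{\la\xi,x\ra}dx$. Both are $0$ if $P$ contains a line. We use the following standard facts; see \cite{BV} and \cite[\S2.2, \S4.1]{GP}.
\begin{itemize}
\item[(F1)] $S$ is a valuation. So is $I$ on the polyhedra in a given affine subspace, once it is replaced by $0$ on those of lower dimension.
\item[(F2)] (Brion) $S(P)=\sum_sS(\Supp(P,s))$, summed over the vertices of $P$, and likewise for $I$.
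\item[(F3)] Let $K$ be a pointed cone with primitive edge vectors $v_1,\dots,v_r$. Then $S(K)\prod_i\la\xi,v_i\ra$ is analytic at $0$. The restriction of $\la\xi,v_i\ra S(K)$ to $v_i^\perp$ is $-S(K')$, where $K'$ is the image of $K$ in $V/\Q v_i$. The same holds for $I$.
\end{itemize}
By (F2), Equation \eqref{SI} holds for all polyhedra once it holds for pointed cones.

\subsection{Interpolators}\label{sub.int}

An interpolator is \emph{regular} if its values are analytic at $0$ with rational Taylor coefficients. It is \emph{lattice invariant} if $\mu(x+K)=\mu(K)$ for $x\in\La$. The constant term of an interpolator with both properties is a local counting formula. The group $\GL(\La)$ acts on interpolators by $(g\mu)(gK)(\xi)=\mu(K)(\xi\circ g)$. A construction is \emph{equivariant} if it commutes with $\GL(\La)$.

For an affine subspace $A=s+W$ and a linear cone $K\supset W$, put
\[
\mu_A(K)=\begin{cases}\mu(s+K)&\text{if }L(K)=W,\\0&\text{otherwise.}\end{cases}
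\]
We call $\mu$ \emph{additive} if every $\mu_A$ is a valuation. The case $W=0$ gives the additivity of \cite[Thm.~1]{GP}. Dualizing the case $s=0$ gives the additivity in normal cones of \cite{FP2}.

An \emph{\ISo-interpolator} is a function $\nu$ on linear cones, with meromorphic values, such that
\begin{equation}\label{IS}
I(P)=\sum_F\nu(\Tan(P,F))\,S(F^\circ)
\end{equation}
for all lattice polyhedra $P$. For a subspace $U$, let $\nu_U$ equal $\nu$ on the cones spanning $U$ and $0$ on the other linear cones in $U$. We call $\nu$ additive if every $\nu_U$ is a valuation. Regularity is defined as before.

\subsection{Transversal fields and complement functions}

A \emph{projection system} assigns to each cone $K$ a linear projection $p_K:\lin K\to\lin K$ with kernel $L(K)$, unchanged when $K$ is translated. An interpolator is \emph{compatible} with the system if $\mu(K)(\xi)$ depends only on $\xi\circ p_K$, for each $K$.

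\begin{definition}
A \emph{transversal field} $T$ assigns to each pair of subspaces $W\subset W'$ of $V$ with $\dim W'/W=1$ a line $T(W,W')\subset W'$ not contained in $W$.
\end{definition}

For each maximal chain $F_0\subset\dots\subset F_k=K$ of faces, the lines $T(\lin F_{i-1},\lin F_i)$ span a complement of $L(K)$ in $\lin K$. Let $p^T_K$ be the average, over all chains, of the projections onto these complements along $L(K)$. It vanishes on $L(K)$ and induces the identity on $\lin K/L(K)$, so $p^T$ is a projection system.

\begin{definition}
A \emph{complement function} $C$ assigns to each subspace $W\subset V$ an arbitrary complement $C(W)$.
\end{definition}

Let $p_W$ be the projection onto $C(W)$ along $W$. It preserves every subspace containing $W$, so $p^C_K=p_{L(K)}|_{\lin K}$ is a projection system. The function $C$ also gives a transversal field $T_C(W,W')=C(W)\cap W'$.

A rigid complement map $\Psi$ on $V^*$ corresponds, through $C(W)=\Psi(W^\perp)^\perp$, to a partially defined complement function with $C(W')\subset C(W)$ whenever $W\subset W'$. A cone is \emph{$\Psi$-generic} if $\lin F$ is in the domain for each of its faces $F$. Any $\Psi$ extends to a complement function, by filling in the missing values arbitrarily.

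\section{Statement of the results}

\subsection{Interpolators from transversal fields}

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] For every transversal field $T$ there is a unique regular interpolator $\mu^T$ compatible with $p^T$. It is lattice invariant and effectively computable from $T$, and $T\mapsto\mu^T$ is equivariant.
\item[(b)] The same holds for every complement function $C$ and the system $p^C$. The resulting interpolator $\mu^C$ is also additive.
\item[(c)] If $C$ extends a rigid complement map $\Psi$, then $\mu^C$ and $\mu^{T_C}$ both agree with the interpolator $\mu^\Psi$ of \cite{GP} on $\Psi$-generic cones.
\item[(d)] Conversely, there is an equivariant map $\gamma\mapsto T_\gamma$ from local counting formulas to transversal fields. It sends the constant term of $\mu^T$ to $T$.
\end{itemize}
\end{theorem}

By (d), any data from which a local counting formula can be built equivariantly already determine a transversal field.

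Call $G\subset\GL(\La)$ \emph{arithmetic} if it has finite index in $\mathbf G(\Q)\cap\GL(\La)$, where $\mathbf G$ is its Zariski closure.

\begin{theorem}\label{groups}
For any subgroup $G\subset\GL(\La)$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ preserves a local counting formula.
\item[(ii)] $G$ preserves a regular lattice invariant interpolator.
\item[(iii)] For each pair $W\subset W'$ with $\dim W'/W=1$, the stabilizer of the pair in $G$ preserves a line of $W'$ not contained in $W$.
\end{itemize}
If $G$ is arithmetic, they are also equivalent to each of the following.
\begin{itemize}
\item[(iv)] $G$ has no unipotent element other than $1$.
\item[(v)] $G$ preserves an additive regular lattice invariant interpolator.
\end{itemize}
\end{theorem}

We do not claim that $\mu^T$ is additive for every $T$, and we leave the following open.

\begin{question}
Does (iii) imply (v) for groups that are not arithmetic?
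\end{question}

\subsection{Dual interpolators and Morelli's question}

\begin{theorem}\label{dual}
A complement function $C$ and a rational inner product on $V$ determine, equivariantly and effectively, a lattice invariant interpolator $\mu$ on $V$ and an \ISo-interpolator $\nu$ on $V^*$, both regular and additive, such that
\[
\mu(\sigma^\vee)(0)=\nu(\sigma)(0)
\]
for every linear cone $\sigma\subset V^*$ with $\dim\sigma\le4$ or $\dim\sigma=n$. Moreover, $\mu(K)=\mu^C(K)$ whenever $\dim L(K)\ge2$.
\end{theorem}

One may take $C$ to be the orthogonal complement, so an inner product alone suffices. Then $\mu$ differs from the Berline--Vergne interpolator only at vertices and edges.

\begin{theorem}\label{obst}
Let $5\le d<n$. No function $\alpha$ with values in a field of characteristic zero satisfies \eqref{M1} for all $n$-dimensional lattice polytopes $P$ and \eqref{M2} for all $d$-dimensional lattice polytopes $R$.
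\end{theorem}

\begin{corollary}
One function is the constant term both of a regular interpolator on $V$ that is lattice invariant and of a regular \ISo-interpolator on $V^*$ if and only if $n\le5$. The same bound decides whether \eqref{M1} and \eqref{M2} have a common solution for all lattice polytopes.
\end{corollary}

Theorems \ref{main}--\ref{dual} are proved in Section~\ref{sec.proofs}, and Theorem~\ref{obst} in Section~\ref{sec.morelli}.

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem \ref{main}(a) and (c)}\label{sub.rec}

\begin{proposition}\label{rec}
Every projection system has a unique compatible regular interpolator, and it is lattice invariant.
\end{proposition}

\begin{proof}
For a cone $K$ put $W=L(K)$, denote images in $V/W$ by a bar, and let $s$ be the vertex of $\bar K$. By induction on the rank we construct a regular function $\mu(K)$, depending only on $\xi\circ p_K$, such that
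\begin{equation}\label{quot}
S(\bar K)=\sum_F\mu(\Supp(K,F))\,I(\bar F)\qquad\text{on }W^\perp.
\end{equation}
For $\xi\in W^\perp$ set
\[
\phi_K(\xi)=e^{-\la\xi,s\ra}\Big(S(\bar K)-\sum_{\dim\bar F>0}\mu(\Supp(K,F))\,I(\bar F)\Big).
\]
This depends only on $\xi|_{\lin K}$, so it is a function on $(\lin K/W)^*$. Define $\mu(K)(\xi)=\phi_K(\xi\circ p_K)$ for all $\xi$. If $\xi\in W^\perp$ then $\xi\circ p_K=\xi|_{\lin K}$, so \eqref{quot} holds. In rank $0$ the value is $1$ or $0$, according as $K$ meets $\La$ or not.

Let $v_1,\dots,v_r$ be the primitive edge vectors of $\bar K$. They are pairwise nonparallel. By (F3) and induction, $\phi_K\prod_i\la\xi,v_i\ra$ is analytic at $0$. Let $F_i$ be the face of $K$ over the $i$th edge. Multiply $\phi_K$ by $\la\xi,v_i\ra$ and restrict to $v_i^\perp$. The faces not containing $F_i$ drop out. By (F3), what remains is $-e^{-\la\xi,s\ra}$ times the difference of the two sides of \eqref{quot} for $\Supp(K,F_i)$, which is zero. So $\phi_K\prod_i\la\xi,v_i\ra$ is divisible by each $\la\xi,v_i\ra$, and $\phi_K$ is analytic at $0$. Rationality and lattice invariance follow by the same induction. The pointed case of \eqref{quot} shows that $\mu$ is an interpolator.

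For uniqueness it suffices to show that every regular interpolator satisfies \eqref{quot}, since compatibility then forces the definition above. We use induction on $\dim W$, the case $W=0$ being \eqref{SI}. If $W\ne0$, intersect $K$ with a half-space whose boundary passes through an apex and is not parallel to $W$. The resulting cone has smaller lineality space, and $K$ is its supporting cone along a face over an edge. Taking the residue of \eqref{quot} along that edge, as above, gives \eqref{quot} for $K$.
\end{proof}

The systems $p^T$ and $p^C$ depend equivariantly on $T$ and $C$. So the proposition gives (a), and all of (b) except additivity.

For (c), let $K$ be $\Psi$-generic. By rigidity, the lines of $T_C$ along any chain of faces of $K$ lie in $C(L(K))$. Hence $p^{T_C}_K=p^C_K$, and the same holds for all supporting cones of $K$. The map $\xi\mapsto\xi\circ p_W$ is the projection onto $W^\perp$ along $\Psi(W^\perp)$. So both recursions coincide with the one defining $\mu^\Psi$ in \cite[\S4.1]{GP}.\qed

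\medskip
We record the recursion in rank two. For $u\in\{0,\frac12\}$ let $b_u(z)=e^{uz}/(1-e^z)+1/z$, so that
\[
b_0(z)=\tfrac12-\tfrac z{12}+\cdots,\qquad b_{1/2}(z)=\tfrac z{24}+\cdots.
\]
Suppose $\bar K=uv_2+\Cone(v_1,v_2)$, where $v_1,v_2$ is a lattice basis of $\lin K/L(K)$. Modulo $L(K)$, the projection attached to the half-space $K+\Q v_1$ sends $v_2$ to some $v_2+c_1v_1$. The one attached to $K+\Q v_2$ sends $v_1$ to some $v_1+c_2v_2$. With $x=\la\xi,v_1\ra$ and $y=\la\xi,v_2\ra$, the values of $\mu$ on these half-spaces restrict to $b_u(y+c_1x)$ and $b_0(x+c_2y)$ on $L(K)^\perp$. Therefore
\[
\phi_K=b_0(x)b_u(y)+\frac{b_u(y+c_1x)-b_u(y)}x+\frac{b_0(x+c_2y)-b_0(x)}y,
\]
and
\begin{equation}\label{rank2}
\mu(K)(0)=\frac14-\frac{c_1+c_2}{12}\quad(u=0),\qquad
\mu(K)(0)=\frac{c_1}{24}-\frac{c_2}{12}\quad(u=\tfrac12).
\end{equation}

\subsection{Proof of Theorem \ref{main}(b)}

\begin{lemma}\label{face}
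Fix a subspace $U$. Let $m$ be a valuation on the linear cones containing $U$ that vanishes when $L(K)\ne U$. Let $j$ be a simple valuation on the linear cones in $U$, with values in the same field. Put $\theta(K)=m(\Tan(K,F))\,j(F)$ if $K$ has a face $F$ spanning $U$, and $\theta(K)=0$ otherwise. Then $\theta$ is a valuation on linear cones.
\end{lemma}

\begin{proof}
Suppose $\sum r_i[K_i]=0$, and describe the $K_i$ by finitely many linear inequalities. The linear forms that occur and are nonzero on $U$ cut $U$ into closed chambers $D$. Pick $x_D$ in the relative interior of each. Let $K_{i,D}=\Tan(K_i,x_D)$, taken to be empty if $x_D\notin K_i$, and put $m(\emptyset)=0$. Passing to germs at $x_D$ gives $\sum_ir_i[K_{i,D}]=0$.

A nonempty $K_{i,D}$ contains $U$. Its lineality space is $U$ exactly when $D$ lies in a face of $K_i$ spanning $U$. Such a face is a union of chambers. Hence $\theta(K_i)=\sum_Dm(K_{i,D})\,j(D)$, and $\sum r_i\theta(K_i)=0$.
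\end{proof}

Let $\mu=\mu^C$ and $A=s+W$. We show that $\mu_A$ is a valuation by descending induction on $\dim W$. For every linear cone $K\supset W$ we have, on $W^\perp$,
\[
e^{\la\xi,s\ra}\mu_A(K)=S(\overline{s+K})-\sum_{U\supsetneq W}\ \sum_{\lin F=U}\mu_{s+U}(\Tan(K,F))\,I(\overline{s+F}).
\]
If $L(K)=W$ this is \eqref{quot}, and otherwise every term is zero. By (F1), induction, and Lemma~\ref{face} applied in $V/W$, the right side is a valuation in $K$. Finally $\mu_A(K)(\xi)=\mu_A(K)(\xi\circ p_W)$ for all $\xi$, and $p_W$ does not depend on $K$.\qed

\subsection{Proof of Theorem \ref{main}(d)}

Replacing $\gamma(K)$ by $\frac12(\gamma(K)+\gamma(-K))$, which is an equivariant operation, we may assume that $\gamma$ is even. Fix $W\subset W'$ of codimension one. If $W=0$ the line must be $W'$, so assume $k=\dim W\ge1$.

Let $N$ be the dual of the lattice $W'\cap\La$, and let $\rho\in N$ be primitive with kernel $W$. Write $\gamma[\cdots]$ for the value of $\gamma$ on the cone in $W'$ defined by the listed inequalities. Apply \eqref{count} to lattice boxes with variable integer side lengths, in coordinates given by a basis of $N$, and to such boxes shifted by $\frac12$ in the coordinate $\rho$. The terms of the two highest degrees give
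\[
\gamma(W')=1,\qquad\gamma[a\ge0]=\tfrac12\ \ (a\in N\text{ primitive}),\qquad\gamma[\rho\ge\tfrac12]=0.
\]
Whenever $\rho,a$ is part of a basis of $N$, put
\[
f(a)=\tfrac14+\gamma[\rho\ge\tfrac12,\ a\ge0]-\gamma[\rho\ge0,\ a\ge0].
\]
Let $\rho,a_1,\dots,a_k$ be a basis of $N$, let $1\le r\le\min(2,k)$ and $j\in\Z$, and set $a_0=j\rho-a_1-\dots-a_r$. We claim that
\begin{equation}\label{lin}
f(a_0)+\dots+f(a_r)=j/8.
\end{equation}

For integers $t>|j|$ and $t_{r+1},\dots,t_k>0$, and for $u\in\{0,\frac12\}$, let
\[
P_u=\{u\le\rho\le1,\quad a_0\ge-t,\quad a_1,\dots,a_r\ge0,\quad 0\le a_i\le t_i\ (i>r)\}.
\]
Its slice at $\rho=h$ is a unimodular $r$-simplex dilated by $t+jh$, times a box. Up to lattice translation, its supporting cones do not depend on $t$ or the $t_i$. Subtract \eqref{count} for $P_{1/2}$ from \eqref{count} for $P_0$, and take the coefficient of $t^{r-1}\prod t_i$.

The left side is $\binom{t+r}r\prod(t_i+1)$, with coefficient $(r+1)/2$. On the right, only faces with the whole box as a factor matter, and the contributions are as follows.
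\begin{itemize}
\item The polytopes themselves give the coefficient of $t^{r-1}$ in $\int_0^{1/2}(t+jh)^r\,dh/r!$, which is $j/8$.
\item Each of the $r+1$ side facets gives $\frac12\cdot\frac12$.
\item The $r+1$ intersections of a side facet with the bottom facet give $\sum_i(\frac14-f(a_i))$.
\end{itemize}
The bottom facets give only a multiple of $t^r$, and the faces in $\rho=1$ cancel. The remaining faces occur only for $r=2$ and have volume independent of $t$. Adding up proves \eqref{lin}.

Thus $f(-a)=-f(a)$, $f(a+j\rho)=f(a)+j/8$ and $f(a_1+a_2)=f(a_1)+f(a_2)$. Define $v\in W'$ by $\rho(v)=1$ and $a_i(v)=8f(a_i)$ for $1\le i\le k$. By these identities, $v$ is unchanged by elementary operations on the basis that fix $\rho$. Such operations connect all bases beginning with $\rho$, so $v$ depends only on $\gamma$, $W'$ and $\rho$. Since $\gamma$ is even, replacing $\rho$ by $-\rho$ replaces $v$ by $-v$. Set $T_\gamma(W,W')=\Q v$. No choice is involved, so the map is equivariant.

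Now let $\gamma$ be the constant term of $\mu^T$. It is even because $-1$ preserves $T$. Let $w\in T(W,W')$ have $\rho(w)=1$. Equation \eqref{rank2} applies to the two cones in the definition of $f(a)$, with $c_1=a(w)$ and the same $c_2$. It gives $f(a)=a(w)/8$, so $v=w$.\qed

\subsection{Proof of Theorem \ref{groups}}

Condition (iii) says that $G$ preserves a transversal field: choose a line for one pair in each orbit, and transport it by $G$. So Theorem~\ref{main} gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(iii). Clearly (v) implies (ii).

If $g\ne1$ is unipotent, there is an $x$ with $w=gx-x\ne0$ and $gw=w$. The only $g$-stable line of $\Q w+\Q x$ is $\Q w$. Hence (iii) implies (iv).

Finally let $G$ be arithmetic and satisfy (iv). A unipotent element of $\mathbf G(\Q)$ has a positive power in $\GL(\La)$, hence one in $G$, so it equals $1$. For a subspace $W$, let $\mathbf H\subset\mathbf G$ be the Zariski closure of its stabilizer in $G$. We use two standard facts about linear algebraic groups over $\Q$ \cite{Mi}: the unipotent radical is defined over $\Q$ and has dense rational points, and if it is trivial then every representation is semisimple. They show that $V$ is a semisimple $\mathbf H$-module. So $W$ has a complement preserved by its stabilizer. Choosing these orbit by orbit gives a $G$-invariant complement function, and Theorem~\ref{main}(b) gives (v).\qed

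\subsection{Proof of Theorem \ref{dual}}

We need three lemmas. The first turns interpolators into \ISo-interpolators.

\begin{lemma}\label{invert}
Let $\mu$ be an additive regular lattice invariant interpolator, equal to $1$ on linear subspaces. Then the equations
\begin{equation}\label{inv}
\sum_F\nu(F)\,\mu(\Tan(K,F))=1,
\end{equation}
for all linear cones $K$, define an additive regular \ISo-interpolator $\nu$, equal to $1$ on subspaces.
\end{lemma}

\begin{proof}
The term $F=K$ is $\nu(K)$, so \eqref{inv} defines regular functions by induction on dimension. Let $J(P)$ be the right side of \eqref{IS}. For a lattice polyhedron $P$, exchanging the sums and applying \eqref{inv} to the tangent cones of $P$ gives
\[
\sum_F\mu(\Tan(P,F))J(F)=\sum_FS(F^\circ)=S(P).
\]
Comparing with \eqref{SI} gives $J=I$ by induction on dimension.

For every linear cone $K\subset U$, spanning or not, \eqref{inv} reads
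\[
\nu_U(K)=1-\sum_{W\subsetneq U}\ \sum_{\lin F=W}\nu_W(F)\,\mu_W(\Tan(K,F)).
\]
The constant $1=[K](0)$ is a valuation. So $\nu_U$ is a valuation, by Lemma~\ref{face} and induction on $\dim U$.
\end{proof}

Give $V^*$ the complement function $C^*(U)=C(U^\perp)^\perp$. Let $\mu^*$ be its interpolator, and let $\nu^*$ be obtained from $\mu^*$ by Lemma~\ref{invert}. For linear cones $\sigma\subset V^*$ put
\[
\delta(\sigma)=\nu^*(\sigma)(0)-\mu^C(\sigma^\vee)(0).
\]
Let $\delta_U$ equal $\delta$ on the cones spanning $U$, and $0$ on the other cones in $U$. A cone $\sigma\subset U$ spans $U$ exactly when $L(\sigma^\vee)=U^\perp$. So $\delta_U$ is a simple valuation, by the additivity of $\nu^*$ and $\mu^C$. Also $\delta(-\sigma)=\delta(\sigma)$, because $-1$ preserves $C$.

\begin{lemma}\label{three}
$\delta(\sigma)=0$ if $\sigma$ has rank at most $3$.
\end{lemma}

\begin{proof}
Both terms of $\delta$ equal $1$ in rank $0$ and $\frac12$ in rank $1$.

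In rank $2$ we may assume, after subdividing, that $\sigma$ is generated modulo $L(\sigma)$ by a lattice basis $\rho_1,\rho_2$. Then $K=\sigma^\vee$ is generated modulo $L(K)$ by the dual basis $v_1,v_2$, and $\mu^C(K)(0)=\frac14-\frac1{12}(c_1+c_2)$ by \eqref{rank2}. The projection that $C^*$ attaches to $W^\perp$ is $\xi\mapsto\xi-\xi\circ p_W$. For $W=L(K)+\Q v_1$ it sends $\rho_1$ to $\rho_1-c_1\rho_2$ modulo $L(\sigma)$. For $W=L(K)+\Q v_2$ it sends $\rho_2$ to $\rho_2-c_2\rho_1$. Hence $\mu^*(\sigma)(0)=\frac14+\frac1{12}(c_1+c_2)$. Equation \eqref{inv} gives
\[
\nu^*(\sigma)(0)=1-2\cdot\tfrac14-\mu^*(\sigma)(0)=\mu^C(K)(0).
\]

In rank $3$ we may assume that $\sigma$ is an intersection of three half-spaces of $U=\lin\sigma$, with indicator functions $h_1,h_2,h_3$. Off their boundaries,
\[
[\sigma]+[-\sigma]=1-\sum_ih_i+\sum_{i<j}h_ih_j.
\]
The cones on the right have rank at most $2$, so $2\delta(\sigma)=0$.
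\end{proof}

The last lemma changes the constant terms at vertices by adding derivatives along edges.

\begin{lemma}\label{adjust}
Let $E$ be a rational vector space with a lattice. Let $\epsilon$ be a $\Q$-valued valuation on its linear cones that vanishes on cones containing a line and on cones of dimension at most $1$. Each ordered basis of $E^*$ determines an additive, translation invariant function $\kappa$ from the cones of $E$ to rational polynomials on $E^*$ such that:
\begin{itemize}
\item[(1)] $\sum_F\kappa(\Supp(P,F))I(F)=0$ for every polyhedron $P\subset E$;
\item[(2)] $\kappa(K)(0)=\epsilon(K)$ for every linear cone $K$;
\item[(3)] $\kappa(K)=0$ if $K$ is a subspace or $\dim L(K)\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
The rule $\hat\epsilon([\sigma])=\epsilon(\sigma^\vee)$ defines a linear form on the span of the indicator functions of linear cones in $E^*$. It kills constants and cones of lower dimension. For $q\in E^*$ put
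\[
M_qf(\xi)=\lim_{t\to+\infty}f(\xi-tq).
\]
Then $M_q[\sigma]$ is $[\sigma+\Q q]$ if $-q\in\sigma$, and $0$ otherwise. So $M_q$ preserves the span of the cones of lower dimension.

Let $K\subset E$ be a pointed linear cone with primitive edge vectors $v_i$. The facets of $K^\vee$ are $\tau_i=(K+\Q v_i)^\vee$, with inner normals $v_i$. Counting the entries into and exits from $K^\vee$ along the half-line $\xi-\Q_{\ge0}q$ gives, off finitely many hyperplanes,
\begin{equation}\label{cross}
(1-M_q)[K^\vee]=\sum_i\sgn\la q,v_i\ra\,[\tau_i+\Q_{\ge0}q].
\end{equation}
Let $q_1,\dots,q_m$ be the given basis, and write $M_j=M_{q_j}$. For $v\ne0$ and a linear cone $\tau\subset v^\perp$, define
\[
h(\tau,v)=\sum_{j=1}^m\sgn\la q_j,v\ra\;\hat\epsilon\big(M_m\cdots M_{j+1}[\tau+\Q_{\ge0}q_j]\big).
\]
This is odd in $v$, and is a simple valuation in $\tau\subset v^\perp$. The function $M_m\cdots M_1[K^\vee]$ is invariant under all translations, hence constant. Also
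\[
1-M_m\cdots M_1=\sum_jM_m\cdots M_{j+1}(1-M_j).
\]
Together with \eqref{cross}, this gives
\begin{equation}\label{edges}
\epsilon(K)=\sum_ih(\tau_i,v_i).
\end{equation}

For a linear cone $K$, set $\kappa(K)=\epsilon(K)$ if $K$ is pointed, $\kappa(K)=h(K^\vee,v)\la\xi,v\ra$ if $L(K)=\Q v$ with $v$ primitive, and $\kappa(K)=0$ otherwise. Extend by translation invariance. Additivity and (2) follow from the properties of $\epsilon$ and $h$. Equation \eqref{edges} for a ray gives $h(v^\perp,v)=0$, and hence (3).

An edge with vertex $s$ and primitive vector $v$ has $I=-e^{\la\xi,s\ra}/\la\xi,v\ra$. So (1) for a pointed cone is \eqref{edges} multiplied by $e^{\la\xi,s\ra}$. The general case follows from (F2).
\end{proof}

If $E$ has an inner product, we average $\kappa$ over the finitely many ordered lattice bases of $E^*$ with least sum of squared lengths. The conclusions of the lemma persist, and no choice remains. We use this average below, with the inner products induced from $V$.

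\emph{Construction of $\mu$.} By Lemma~\ref{three}, we may apply Lemma~\ref{adjust} to $E=V$ and $\epsilon(K)=\delta_{V^*}(K^\vee)$. Put $\mu=\mu^C+\kappa$. This is an additive regular lattice invariant interpolator, equal to $\mu^C$ when $\dim L(K)\ge2$, and
\begin{equation}\label{const}
\mu(\sigma^\vee)(0)=\begin{cases}\nu^*(\sigma)(0)&\text{if }\dim\sigma=n,\\ \mu^C(\sigma^\vee)(0)&\text{if }\dim\sigma<n.\end{cases}
\end{equation}

\emph{Construction of $\nu$.} If $n\le4$, take $\nu=\nu^*$. The theorem then follows from \eqref{const} and Lemma~\ref{three}.

Let $n\ge5$, and let $U\subset V^*$ have dimension $4$. By Lemma~\ref{three}, $\delta_U$ vanishes except on pointed cones of dimension $4$. Lemma~\ref{adjust}, for $E=U$ and $\epsilon=\delta_U$, gives a function $\kappa^U$. Apply Lemma~\ref{invert} to the interpolator $\mu^*+\kappa^U$ on $U$, and call the result $\nu^U$.

Adding $\kappa^U$ raises the constant term at $\sigma$ by $\delta_U(\sigma)$. In \eqref{inv} at the origin, this affects only the term $F=\{0\}$ for pointed cones of dimension $4$. Hence, for every $\sigma$ spanning $U$,
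\[
\nu^U(\sigma)(0)=\nu^*(\sigma)(0)-\delta(\sigma)=\mu^C(\sigma^\vee)(0).
\]
Set $\nu(\sigma)=\nu^{\lin\sigma}(\sigma)$, pulled back to $V$, if $\dim\sigma=4$. Set $\nu(\sigma)=\nu^*(\sigma)$ otherwise.

Each instance of \eqref{IS}, and each instance of additivity, involves only values on cones with one common span. So $\nu$ is an additive regular \ISo-interpolator. The required equality follows from \eqref{const} in dimension $n$, from the last display in dimension $4$, and from Lemma~\ref{three} in lower dimensions. Every step is explicit and equivariant.\qed

\section{Examples}

\begin{example}
Take the triangle with vertices $(0,0),(1,0),(0,1)$. Let the lines of $T$ transverse to its bottom, left and slanted sides be spanned by $(r,1)$, $(1,s)$ and $(t,-1-t)$, with $r,s,t\in\Q$ arbitrary. By \eqref{rank2}, the constant terms at the three vertices are
\[
\frac{3-r-s}{12},\qquad\frac{5+r+t}{12},\qquad\frac{4+s-t}{12}.
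\]
Their sum is $1$. The standard inner product has $r=s=0$ and $t=-\frac12$, which gives the values $\frac14,\frac38,\frac38$ of \cite[\S5.2]{GP}.
\end{example}

\begin{example}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $G$ be generated by $g=\left(\begin{smallmatrix}A&1\\0&A\end{smallmatrix}\right)\in\GL_4(\Z)$. The first coordinate plane has no $g$-stable complement: that would give a matrix $X$ with $XA-AX=1$, which is impossible by taking traces. So $G$ preserves no complement map defined on all subspaces. However, no nontrivial power of $g$ has a rational eigenvalue, so the stabilizers in Theorem~\ref{groups}(iii) are trivial. Hence $G$ preserves a regular interpolator defined on all cones.
\end{example}

\section{The obstruction to Morelli's duality}\label{sec.morelli}

We prove Theorem~\ref{obst}. Let $1\le d<n$, and suppose that $\alpha$ satisfies \eqref{M1} in dimension $n$ and \eqref{M2} in dimension $d$. Let $e_0,\dots,e_{n-1}$ be a basis of $\La^*$, and write $y_i=\la e_i,y\ra$ for $y\in V$. By averaging, we may assume that $\alpha$ is invariant under signed permutations of this basis. Put
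\[
\sigma_1=\Cone(e_1-e_0,\dots,e_d-e_0),\qquad
\sigma_2=\Cone(e_0,\,e_1-e_0,\dots,e_{d-1}-e_0).
\]

\subsection{The values forced by the volume formula}

The simplex with vertices $e_0,\dots,e_d$ has volume $1/d!$. Its lattice points are its vertices, and each tangent cone there is equivalent to $\sigma_1$. Hence
\begin{equation}\label{a1}
\alpha(\sigma_1)=\frac1{(d+1)!}.
\end{equation}

Now work in the span of $e_0,\dots,e_{d-1}$. The unit cube shows that $\alpha=2^{-d}$ at a vertex of a box. The box $[0,2]\times[0,1]^{d-1}$ then shows that $\alpha=2^{1-d}$ at an interior point of an edge.

Cut from $[0,2]^d$ the corner where the sum of the coordinates is less than $1$. The result is a lattice polytope, and the volume drops by $1/d!$. The origin is lost. At each of $e_0,\dots,e_{d-1}$ the tangent cone becomes equivalent to $\sigma_2$, and the other lattice points keep their tangent cones. So \eqref{M2} gives
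\begin{equation}\label{a2}
d\,\alpha(\sigma_2)=2^{-d}+d\,2^{1-d}-\frac1{d!}.
\end{equation}

\subsection{The relation forced by the counting formula}

Consider the pyramid over a $d$-cube,
\[
P=\{(y_0,\dots,y_d):\ y_0\ge-1,\ \ |y_i|\le-y_0\text{ for }1\le i\le d\}.
\]
Its inner facet normals are $e_0$ and $\pm e_i-e_0$. It has $2^d$ edges through the apex, of lattice length $1$, with normal cones equivalent to $\sigma_1$. It has $d\,2^{d-1}$ edges in the base, of length $2$, with normal cones equivalent to $\sigma_2$.

In terms of the Bernoulli polynomials $B_k(x)$, the number of lattice points of $tP$ is
\[
\sum_{j=0}^t(2j+1)^d=(2t+1)^d+2^d\,\frac{B_{d+1}(t+\frac12)-B_{d+1}(\frac12)}{d+1}.
\]
Its linear coefficient is $2d+2^dB_d(\frac12)$. Apply \eqref{M1} to the $n$-dimensional polytope $tP\times\prod_{d<i<n}[0,t_i]$, and take the coefficient of $t\prod t_i$. Only products of an edge of $tP$ with the whole box contribute, so
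\begin{equation}\label{a3}
2^d\alpha(\sigma_1)+d\,2^d\alpha(\sigma_2)=2d+2^dB_d(\tfrac12).
\end{equation}

\subsection{Comparison}

Substituting \eqref{a1} and \eqref{a2} in \eqref{a3} gives
\begin{equation}\label{bern}
B_d(\tfrac12)=\frac1{2^d}-\frac d{(d+1)!}.
\end{equation}
For $d=1,2,3,4$ the two sides have the common values $0,-\frac1{12},0,\frac7{240}$, as Theorem~\ref{dual} requires.

For $d\ge5$ we have $d\,2^d<(d+1)!$, so the right side lies strictly between $0$ and $2^{-d}$. The left side is $(2^{1-d}-1)B_d(0)$, which vanishes for odd $d$. For even $d\ge6$ we have $|B_d(0)|\ge\frac1{42}$, so
\[
|B_d(\tfrac12)|\ge\frac{31}{32}\cdot\frac1{42}>\frac1{64}\ge2^{-d}.
\]
Thus \eqref{bern} fails for every $d\ge5$, which proves Theorem~\ref{obst}.\qed

\end{document}
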